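# Squeezing the lemon: Spectral support of random Lindblad operators with an arbitrary Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bulk spectrum of a generic random Lindblad operator is modelled by a Ginibre matrix plus a non-Hermitian tensor sum. For a GUE Hamiltonian of weight $\alpha$, Hontarenko, Tarnowski, Denisov and Życzkowski recently expressed the spectral boundary of this model through a double series. They could not close the contour at large $\alpha$, and conjectured that the enclosed area has a finite limit. We determine the support for an arbitrary bounded Hamiltonian. We prove the squeezing conjecture, and find the limit shape, for every Hölder-continuous density of states with a single band. For the GUE, the limit shape is a level set of an elliptic integral, and its area lies between $5.53\pi$ and $6\pi$. For every $\alpha>0$, the GUE boundary is a closed analytic curve on which the density jumps. It never touches the spectrum of the tensor sum, although the distance at the tips is asymptotically only $\alpha^{-15}/2048$.

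## I. Introduction

The relaxation rates and oscillation frequencies of a Markovian open quantum system are given by the eigenvalues of its Lindblad operator,

$$
\mathcal L_\alpha(\varrho)=-i\alpha[H,\varrho]+\sum_k\Big(L_k\varrho L_k^\dagger-\tfrac12\{L_k^\dagger L_k,\varrho\}\Big).\tag{1}
$$

With many random jump operators and $\alpha=0$, the rescaled eigenvalues fill a lemon-shaped region [1]. Spectral gaps and scaling regimes in the presence of a Hamiltonian were studied in Refs. [2–4].

The closest earlier work is that of Hontarenko *et al.* [5]. For a Hamiltonian from the Gaussian unitary ensemble (GUE), their "Ensemble C", they derived a boundary equation in the form of a double series of contour integrals. They summed it at $\alpha=0$ and $\alpha=1/2$, and left three questions open.

1. At large $\alpha$ the numerical solution fails near the tips of the spectrum. Does the equation still describe the boundary there?
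2. The spectrum of the tensor part of the model appears to reach the boundary near the tips. Does it, and is the sharp edge lost?
3. The area of the support was conjectured to converge as $\alpha\to\infty$, an effect named *spectral squeezing*. Does it converge, and to what value?

Here we answer all three. We also remove the GUE assumption from the boundary equation and from the squeezing law.

Section II specifies the model and the published results that we use. Section III gives the support for a general Hamiltonian, and Section IV describes the GUE contour. Section V treats squeezing, and Section VI concludes. The proofs are in the Appendices.

## II. The random-matrix model

For Hilbert-space dimension $N$, the rescaled generator $N(\mathcal L_\alpha+1)$ is modelled by [1, 5]

$$
X_N=Y_N-\big(1\otimes W_N+\overline{W_N}\otimes1\big),\qquad W_N=\tfrac12C_N+i\alpha H_N .\tag{2}
$$

Here $Y_N$ is an $N^2\times N^2$ complex Ginibre matrix with entry variance $v/N^2$, and the physical value is $v=1$. The matrix $C_N$ is GUE with limiting spectrum $[-2,2]$. We allow any Hermitian $H_N$ of bounded norm whose eigenvalue distribution converges to a law $\mu$ other than a point mass. The three matrices are independent.

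As in Ref. [5], the model (2) is our starting point, and all our statements concern its limit $N\to\infty$. We do not rederive the passage from (1) to (2).

The limit in $*$-distribution is

$$
X=Y+D,\qquad D=W\otimes1+1\otimes W^\dagger,\qquad W=\tfrac12C+i\alpha H .\tag{3}
$$

The element $C$ is standard semicircular and free from $H$, which has law $\mu$. The element $Y$ is circular of variance $v>0$ and $*$-free from $D$. We write $\varphi$ for the trace and $\|A\|_2^2=\varphi(A^\dagger A)$. By Śniady's theorem [6], the eigenvalue distribution of $X_N$ converges to the Brown measure of $X$.

We use three known results. For $\alpha>0$ put $t=1/(4\alpha^2)$ and

$$
\begin{gathered}
G_0(\omega)=\int\frac{d\mu(a)}{\omega-ia},\qquad J(\omega)=\alpha\,[\omega+tG_0(\omega)],\\
u(y)=\inf\Big\{u>0:\ t\int\frac{d\mu(a)}{u^2+(y-a)^2}\le1\Big\}.
\end{gathered}\tag{4}
$$

**(a) One tensor factor** (Hall and Ho [7, 8], following Ref. [9]). The map $J$ sends the graph $\{u(y)+iy\}$ onto the graph $\{b(y)+iy\}$ of a continuous function $b\ge0$, with $\operatorname{Re}J=2\alpha u$. Both $\Sigma=\operatorname{spec}W$ and the support of the Brown measure of $W$ equal the closure of $\{x+iy:|x|<b(y)\}$. Moreover, $J$ maps the exterior of $\{x+iy:|x|<u(y)\}$ conformally onto $\mathbb C\setminus\Sigma$.

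**(b) Tensor sums** (Schultz [10, Prop. 6.11]). The Brown measure of $A\otimes1+1\otimes B$ is the convolution of the Brown measures of $A$ and $B$.

**(c) Circular noise** (Zhong [11], Hall and Ho [8]). Let $\Xi=\{z:v\,\varphi(|z-D|^{-2})>1\}$. The Brown measure of $X$ has support $\overline\Xi$, which contains the Brown support of $D$. In $\Xi$ its density is $\pi^{-1}\partial_z\partial_{\bar z}[\mathcal F(z,s(z))-s(z)/v]$. Here $\mathcal F(z,s)=\varphi\log(|z-D|^2+s)$, and $s(z)>0$ solves $\partial_s\mathcal F=1/v$. If the spectrum and Brown support of $D$ coincide, then so do those of $X$.

## III. Spectral support for an arbitrary Hamiltonian

For $\lambda\notin\Sigma$ let $R(\lambda)=(\lambda-W)^{-1}$ and $g(\lambda)=\varphi(R(\lambda))$. Additivity of free cumulants gives

$$
g(J(\omega))=G_0(\omega)/\alpha\tag{5}
$$

near infinity, and hence throughout the exterior. Thus $g$ is determined by the density of states.

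Two-resolvent functions are usually found by summing ladder diagrams [12, 13]. For $W$, a single integration by parts gives, for every $\mu$,

$$
\mathcal K(\lambda,\nu):=\varphi\big(R(\nu)^\dagger R(\lambda)\big)=\frac{g(\lambda)+\overline{g(\nu)}}{\lambda+\bar\nu-\frac12\big[g(\lambda)+\overline{g(\nu)}\big]} .\tag{6}
$$

For $\lambda,\nu\notin\Sigma$, all singularities of the right-hand side are removable. Let $\Sigma^*$ denote the complex conjugate of the set $\Sigma$.

**Result 1.** *For every $\mu$ and every $\alpha>0$, the spectrum of $D$ is $E_\alpha=\Sigma+\Sigma^*$. The spectrum of $X$ and the support of its Brown measure both equal*

$$
S_\alpha=E_\alpha\cup\{z\notin E_\alpha:\ v\Phi(z)\ge1\},\qquad\Phi(z)=\|(z-D)^{-1}\|_2^2 .\tag{7}
$$

*At every $z\notin E_\alpha$,*

$$
\Phi(z)=\frac1{4\pi^2}\oint_\Gamma\oint_\Gamma\mathcal K(\lambda,\nu)\,\mathcal K(\bar z-\bar\nu,\bar z-\bar\lambda)\,d\lambda\,d\bar\nu ,\tag{8}
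$$

*where $\Gamma$ is any cycle that winds once around $\Sigma$ and zero times around $z-\Sigma^*$. The largest real part $x_{\max}$ of $S_\alpha$ is attained on the real axis.*

The proof is in Appendix A. For the GUE, Eq. (8) becomes the double integral obtained in Ref. [5] by formal resummation. Result 1 shows that it holds on the whole complement of $E_\alpha$, with no convergence condition.

## IV. Closing the contour: The GUE Hamiltonian

Let $\mu$ be the semicircle law on $[-2,2]$, and set

$$
\sigma^2=\tfrac14+\alpha^2,\qquad\tau=\frac{\frac14-\alpha^2}{\sigma^2},\qquad\lambda_\theta=\sigma(e^{i\theta}+\tau e^{-i\theta}),\qquad m(\theta)=|1-\tau e^{2i\theta}|^2 .\tag{9}
$$

Then $\Sigma$ is the filled ellipse with boundary $\lambda_\theta$, and $E_\alpha=2\Sigma$. Outside $\Sigma$ one has $\lambda=1/g+\tau\sigma^2g$ and $\sigma|g|<1$. The statements of this section are proved in Appendix B.

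### A. The singular part of $\Phi$

Every point outside $E_\alpha$ has the form $z=r\lambda_{\theta_0}$ with $r>2$. Define $q\in(0,1)$ and $\psi$, as functions of $\theta$, by $\sigma g(z-\lambda_\theta)=qe^{-i\psi}$. Then

$$
\Phi(z)=\frac1{\sigma^2r}\int_0^{2\pi}\frac{d\theta}{2\pi}\,\frac{\mathcal N(\theta)}{r-2\cos(\theta-\theta_0)}-\Phi_{\rm reg}(z),\qquad\mathcal N=\frac{m(\theta)m(\psi)(1-\tau^2q^2)}{(1-\tau^2)^2},\tag{10}
$$

where $0\le\Phi_{\rm reg}\le2\tau^2/[\sigma^2(1-|\tau|)]$.

At $\alpha=1/2$ we have $\tau=0$ and $\mathcal N=1$, so that $\Phi=1/(\sigma^2r\sqrt{r^2-4})$. For $v=1$ this reproduces the radius $\sqrt{1+\sqrt2}$ found in Ref. [5]. The same inverse square root appears for every $\alpha>0$:

$$
\Phi(r\lambda_{\theta_0})\sim\frac{m(\theta_0)^2}{4\sigma^2(1-\tau^2)\sqrt{r-2}},\qquad r\downarrow2 .\tag{11}
$$

### B. The boundary and its tips

**Result 2.** *For a GUE Hamiltonian and all $\alpha,v>0$, the ellipse $E_\alpha$ lies in the interior of $S_\alpha$. The boundary of $S_\alpha$ is the full level set $v\Phi=1$. It is a real-analytic Jordan curve that crosses each outward normal of $E_\alpha$ exactly once. At each boundary point $z_0$, the eigenvalue density jumps from zero to*

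$$
\frac{|\nabla\Phi(z_0)|^2}{4\pi\,\varphi(|z_0-D|^{-4})}>0 .\tag{12}
$$

*The boundary meets the imaginary axis at $\pm i(4\alpha^2/\sigma+d_\alpha)$, where*

$$
d_\alpha=\frac{v^2}{2048\,\alpha^{15}}\big[1+O(\alpha^{-2})\big],\qquad\alpha\to\infty .\tag{13}
$$

The contact suggested by the numerics of Ref. [5] therefore never occurs. We also show that the double series of that work converges at every boundary point. The missing arcs are a matter of resolution: already at $\alpha=5$, the leading term of (13) is of order $10^{-14}$.

## V. Spectral squeezing

### A. The limit shape

Assume that $\mu$ has a density $\rho$ that is Hölder continuous on $\mathbb R$ and positive exactly on the interior of a compact interval $I$ of length $L$. We use the area-preserving coordinates

$$
z=\xi/\alpha+i\alpha\eta .
$$

For $|\eta|\le L$ and $a\in I_\eta=I\cap(I+\eta)$, put

$$
p(a,\eta)=\frac\pi2\big[\rho(a)+\rho(a-\eta)\big],\qquad p_*(\eta)=\max_{a\in I_\eta}p(a,\eta).\tag{14}
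$$

For $\xi>p_*(\eta)$ define

$$
\Phi_\infty(\xi,\eta)=\pi\int_{I_\eta}\frac{\rho(a)\rho(a-\eta)}{\xi-p(a,\eta)}\,da,\qquad\xi_*(\eta)=\inf\{\xi>p_*(\eta):v\Phi_\infty(\xi,\eta)<1\}.\tag{15}
$$

The quantity $p$ is the half-width that the tensor term gives to coherences between the energies $a$ and $a-\eta$. The Ginibre term couples all such pairs with the same frequency $\eta$.

**Result 3.** *As $\alpha\to\infty$, the set $S_\alpha$, written in the coordinates $(\xi,\eta)$, converges in the Hausdorff metric to*

$$
S_\infty=\{|\eta|\le L,\ |\xi|\le\xi_*(\eta)\}.
$$

*Moreover, $\alpha x_{\max}\to\xi_*(0)$, and*

$$
\lim_{\alpha\to\infty}\operatorname{Area}(S_\alpha)=\mathcal A_\infty=2\int_{-L}^{L}\xi_*(\eta)\,d\eta\in(0,\infty).\tag{16}
$$

*The distribution of $\eta$ under the Brown measure converges to $\rho_\Delta(\eta)=\int\rho(a)\rho(a-\eta)\,da$.*

The proof is in Appendix C.

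Let $\bar p(\eta)$ be the mean of $p$ with weight $\rho(a)\rho(a-\eta)$. Jensen's inequality and the bound $p\le p_*$ give

$$
\bar p+\pi v\rho_\Delta\le\xi_*\le p_*+\pi v\rho_\Delta .\tag{17}
$$

Formally setting $p=0$ gives the area $2\pi v$ found in Ref. [5] for channel-generated Lindbladians.

### B. The GUE limit

For the semicircle, $L=4$. With $h=|\eta|/4$, we find in Appendix D that $p_*=\sqrt{1-h^2}$ and

$$
\Phi_\infty(\xi,\eta)=\frac4\pi\int_{\sqrt{h-h^2}}^{\sqrt{1-h^2}}\frac{\big[(p^2+h^2)^2-h^2\big]^2}{(p^2+h^2)^{5/2}\sqrt{1-p^2-h^2}}\,\frac{dp}{\xi-p}.\tag{18}
$$

For $h<1$ this elliptic integral diverges as $\xi\downarrow p_*$. Hence $\xi_*$ is the unique root of $v\Phi_\infty=1$. Equations (16) and (18) prove the squeezing conjecture and determine the limiting area. It satisfies

$$
2\pi v+\frac{9\pi^2}8<\mathcal A_\infty<2\pi v+4\pi .\tag{19}
$$

For $v=1$ this gives $5.53\pi<\mathcal A_\infty<6\pi$. In particular, the area is strictly less than the sum of the separate limits $2\pi$ and $4\pi$ found in Ref. [5].

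At $\eta=0$ the integral is elementary. For $v=1$ one has $x_{\max}\sim\xi_0/\alpha$, where $\xi_0\approx1.75$ solves

$$
\frac{\xi^3\arccos(-1/\xi)}{\sqrt{\xi^2-1}}=\xi+\frac\pi2(1+\xi^2).\tag{20}
$$

Near the tips, $\rho_\Delta$ is of order $(4-|\eta|)^2$ and $\xi_*$ is of order $(4-|\eta|)^{1/2}$. The mean density across a horizontal section, $\rho_\Delta/(2\xi_*)$, therefore vanishes as $(4-|\eta|)^{3/2}$. This is consistent with the diffuse tips observed in Ref. [5], even though the edge is sharp at each finite $\alpha$.

### C. Dependence on the density of states

The limiting area is not universal. If $|\eta|\le L/2$, one can choose $a\in I_\eta$ so that either $a$ or $a-\eta$ maximizes $\rho$. Thus $\mathcal A_\infty\ge\pi L\max\rho$, which can be arbitrarily large.

For softer band edges, the limiting boundaries of $X$ and $D$ can coincide. Take $\rho(a)=\frac32(1-|a|)^2$ on $[-1,1]$. For $1\le\eta<2$, put $\ell=2-\eta$ and $x=1-a$. Then $p_*-p=\frac{3\pi}2x(\ell-x)$, and

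$$
\lim_{\xi\downarrow p_*}\Phi_\infty=\frac32\int_0^\ell x(\ell-x)\,dx=\frac{\ell^3}4<1 .
$$

For $v=1$ it follows that $\xi_*=p_*$ throughout $1\le|\eta|\le2$.

## VI. Concluding remarks

The kernel (6) expresses the support of the tensor model through the density of states of the Hamiltonian. For the GUE, it leads to a closed analytic contour with a sharp edge at every $\alpha>0$. For strong Hamiltonians, it reduces the boundary problem to one real equation at each frequency.

Two questions remain. The density inside the support depends on the singular values of $z-D$, which the kernel does not provide. Also, we have taken $N\to\infty$ before $\alpha\to\infty$. When $\alpha$ grows with $N$, the level statistics of the Hamiltonian should eventually become relevant.

## Appendix A: The two-resolvent kernel and the support

**The kernel.** Since $W+W^\dagger=C$,

$$
R(\lambda)+R(\nu)^\dagger=R(\nu)^\dagger(\lambda+\bar\nu-C)R(\lambda).\tag{A1}
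$$

For a monomial $P$ in $C$ and $H$, free integration by parts [14] reads $\varphi(CP)=\sum_{P=P_1CP_2}\varphi(P_1)\varphi(P_2)$. For large $|\lambda|$ and $|\nu|$ it applies termwise to the resolvent series. Splitting either resolvent at an occurrence of $C$ produces two copies of it and a factor $\frac12$. Hence

$$
\varphi\big(CR(\lambda)R(\nu)^\dagger\big)=\tfrac12\big[g(\lambda)+\overline{g(\nu)}\big]\mathcal K(\lambda,\nu).
$$

The trace of (A1) is now Eq. (6) multiplied by its denominator. Both sides of that identity are analytic in $(\lambda,\bar\nu)$, and $\mathbb C\setminus\Sigma$ is connected by (a). It therefore holds for all $\lambda,\nu\notin\Sigma$.

**The support.** The two terms of $D$ commute, so $\operatorname{spec}D\subset\Sigma+\Sigma^*$. By (a) and (b), the Brown support of $D$ is all of $\Sigma+\Sigma^*$. Both sets therefore equal $E_\alpha$, and (c) gives $\operatorname{spec}X=\overline\Xi\supset E_\alpha$.

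Outside $E_\alpha$ we have $\partial_z\partial_{\bar z}\Phi=\|(z-D)^{-2}\|_2^2>0$, so $\Phi$ has no local maximum. Every point with $v\Phi=1$ is thus a limit of points of $\Xi$. This proves (7).

**The contour integral.** For $z\notin E_\alpha$, the compact sets $\Sigma$ and $z-\Sigma^*$ are disjoint. Rosenblum's formula for commuting operators [15] gives

$$
(z-D)^{-1}=\frac1{2\pi i}\oint_\Gamma R(\lambda)\otimes R(\bar z-\bar\lambda)^\dagger\,d\lambda .\tag{A2}
$$

The trace factorizes over the two legs, so the squared norm of (A2) is (8).

**The rightmost point.** The largest real part of $E_\alpha$ is attained at a real point $\lambda+\bar\lambda$, with $\lambda\in\Sigma$. For $\operatorname{Re}z$ beyond it, the resolvent is the Laplace transform of $e^{sD}$. Therefore

$$
\Phi(z)=\int_0^\infty\!\!\int_0^\infty e^{-zs-\bar zs'}\big|\varphi(e^{sW}e^{s'W^\dagger})\big|^2ds\,ds'\le\Phi(\operatorname{Re}z).
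$$

If such a $z$ lies in $S_\alpha$, so does $\operatorname{Re}z$. This completes the proof of Result 1.

## Appendix B: The GUE contour

### 1. An orthonormal basis

For the GUE, $W^\dagger$ and $W$ have the same $*$-distribution, so we may take $D=W\otimes1+1\otimes W$. Since $\lambda-g/2=1/g-\sigma^2g$, Eq. (6) reduces to the elliptic kernel used in Ref. [5],

$$
\mathcal K(\lambda,\nu)=\frac{g(\lambda)\overline{g(\nu)}}{1-\sigma^2g(\lambda)\overline{g(\nu)}} .\tag{B1}
$$

Define the rescaled Chebyshev polynomials by $P_{-1}=0$, $P_0=1$ and $\lambda P_k=\sigma(P_{k+1}+\tau P_{k-1})$. Their closed form and their generating function give

$$
(w-\tau/w)\,P_k\big(\sigma(w+\tau/w)\big)=w^{k+1}-(\tau/w)^{k+1},\tag{B2}
$$

$$
R(\lambda)=\sum_{k\ge0}\sigma^kg(\lambda)^{k+1}P_k(W),\tag{B3}
$$

the latter initially for large $|\lambda|$. Comparing coefficients with (B1) shows that the $P_k(W)$ are orthonormal in $L^2(\varphi)$. By analyticity, (B3) then holds in $L^2$ for all $\lambda\notin\Sigma$.

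Let $\mathcal H$ be the closed span of the $P_k(W)$. Multiplication by $W$ acts on it as $\sigma(T+\tau T^\dagger)$, where $T$ is the unilateral shift. Its expectation in a unit vector is $\sigma(\zeta+\tau\bar\zeta)$ with $|\zeta|\le1$. Thus the numerical range of $W$ on $\mathcal H$ lies in $\Sigma$. Likewise, that of $D$ on $\mathcal H\otimes\mathcal H$ lies in $E_\alpha$.

Applying the first inclusion to $\langle R,(\lambda-W)R\rangle=\bar g$ yields

$$
\mathcal K(\lambda,\lambda)\le\frac1{\sigma\operatorname{dist}(\lambda,\Sigma)} .\tag{B4}
$$

### 2. Derivation of Eqs. (10) and (11)

Fix $z\notin E_\alpha$. The $\mathcal H$-valued function $F(\lambda)=R(z-\lambda)$ is analytic near $\Sigma$. Cauchy's formula on a slightly larger confocal ellipse gives $F=\sum_kP_kF_k$, with geometrically decaying coefficients $F_k=\frac{\sigma^k}{2\pi i}\oint Fg^{k+1}d\lambda$. By (A2) and (B3),

$$
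(z-D)^{-1}=\sum_kP_k(W)\otimes F_k,\qquad\Phi(z)=\sum_k\|F_k\|_2^2 .\tag{B5}
$$

Expanding each $F_k$ by (B3) gives exactly the double series of Ref. [5]. That series thus converges at every $z\notin E_\alpha$.

Apply Parseval's identity on the circle $|w|=1$, using (B2):

$$
\int_0^{2\pi}\frac{d\theta}{2\pi}\,m(\theta)\,\mathcal K(z-\lambda_\theta,z-\lambda_\theta)=\Phi+\Phi_{\rm reg},\qquad\Phi_{\rm reg}:=\sum_k\tau^{2k+2}\|F_k\|_2^2 .\tag{B6}
$$

For $\tau\ne0$, apply it again on $w=\sqrt\tau e^{i\theta}$. With the focus $f=2\sigma\sqrt\tau\in\Sigma$, this gives

$$
\Phi_{\rm reg}\le\tau^2\sum_k|\tau|^k\|F_k\|_2^2=\frac{2\tau^2}\pi\int_0^\pi\sin^2\theta\,\|F(f\cos\theta)\|_2^2\,d\theta .
$$

By convexity, there is a unit complex number $n$ with $\operatorname{Re}(\bar nz)\ge2c_n$, where $c_n=\max_{\lambda\in\Sigma}\operatorname{Re}(\bar n\lambda)$. Then

$$
\operatorname{dist}(z-f\cos\theta,\Sigma)\ge c_n(1-e\cos\theta),\qquad e=\operatorname{Re}(\bar nf)/c_n\in[-1,1].
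$$

Since $\int_0^\pi\sin^2\theta\,(1-e\cos\theta)^{-1}d\theta\le\pi$, Eq. (B4) gives

$$
\Phi_{\rm reg}\le\frac{2\tau^2}{\sigma c_n},\qquad c_n\ge\sigma(1-|\tau|).\tag{B7}
$$

It remains to rewrite the integrand of (B6). Put

$$
Q(x+iy)=\frac{x^2}{\sigma^2(1+\tau)^2}+\frac{y^2}{\sigma^2(1-\tau)^2}-1 .
$$

If $\sigma g(\lambda)=qe^{-i\psi}$, then $\lambda=\sigma(e^{i\psi}/q+\tau qe^{-i\psi})$. Substitution gives

$$
(1-\tau^2)^2Q(\lambda)=\frac{m(\psi)(1-q^2)(1-\tau^2q^2)}{q^2},\qquad\mathcal K(\lambda,\lambda)=\frac{q^2}{\sigma^2(1-q^2)} .
$$

On the other hand,

$$
Q(r\lambda_{\theta_0}-\lambda_\theta)=|re^{i\theta_0}-e^{i\theta}|^2-1=r\,[r-2\cos(\theta-\theta_0)].
$$

These identities turn (B6) into (10).

The Poisson kernel $\sqrt{r^2-4}/[r-2\cos(\theta-\theta_0)]$ has mean one and concentrates at $\theta_0$ as $r\downarrow2$. There $q\to1$ and $\psi\to\theta_0$, and $\mathcal N$ is bounded. This proves (11). Since $\mathcal N\ge(1-|\tau|)^4/(1-\tau^2)$, the divergence of $\Phi$ is uniform along $\partial E_\alpha$.

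### 3. The boundary curve

Let $z=z_1+sn$, where $z_1\in\partial E_\alpha$, $n$ is the outward unit normal there, and $s>0$. By (B5) and differentiation in $z$, the vector $\chi=(z-D)^{-2}$ belongs to $\mathcal H\otimes\mathcal H$. Hence $\zeta=\langle\chi,D\chi\rangle/\|\chi\|_2^2$ lies in $E_\alpha$. By convexity of $E_\alpha$,

$$
\frac{d\Phi}{ds}=-2\operatorname{Re}\big[\bar n\langle\chi,(z-D)\chi\rangle\big]=-2\|\chi\|_2^2\operatorname{Re}[\bar n(z-\zeta)]\le-2s\|\chi\|_2^2<0 .\tag{B8}
$$

Along each normal, $\Phi$ thus decreases strictly from $\infty$ to $0$. The equation $v\Phi=1$ has exactly one root $s>0$, and this root is simple. The analytic implicit function theorem gives the curve described in Result 2.

Let $z_0$ be a point of this curve. Since $z_0\notin E_\alpha$, the function $\mathcal F$ of (c) is real analytic near $(z_0,0)$. Its second derivative in the regulator is $\mathcal F_{ss}=-\varphi(|z_0-D|^{-4})<0$, so $s(z)\to0$ as $z\to z_0$. Implicit differentiation gives the density

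$$
\frac1\pi\Big(\mathcal F_{z\bar z}-\frac{|\mathcal F_{zs}|^2}{\mathcal F_{ss}}\Big).
$$

At zero regulator, $\mathcal F$ is harmonic in $z$ and $\mathcal F_s=\Phi$. This yields (12), which is positive by (B8).

### 4. The tips

Put $\beta=1+\tau=1/(2\sigma^2)$, which tends to zero as $\alpha\to\infty$. Take $\theta_0=\pi/2$ and $r=2+k\beta^8$, with $k$ in a compact subset of $(0,\infty)$. With $\theta=\pi/2+\vartheta$ and $|\vartheta|\le\pi$,

$$
m(\theta)=\beta^2+4|\tau|\sin^2\vartheta,\qquad\lambda_\theta/\sigma=-\beta\sin\vartheta+i(1-\tau)\cos\vartheta .
$$

In (B7) we may take $n=i$, for which $\sigma c_n=2\alpha^2$. Thus $\Phi_{\rm reg}=O(\beta)$.

*The range $|\vartheta|>\beta^2$.* By (B4), the kernel in (B6) is at most $1/[2\alpha^2(1-\cos\vartheta)]$. This range contributes

$$
O(\beta)\int_{\beta^2}^\pi\frac{\beta^2+4\vartheta^2}{\vartheta^2}\,d\vartheta=O(\beta).
$$

*The range $|\vartheta|\le\beta^2$.* Here $w=e^{i\psi}/q$ satisfies $w+\tau/w=i(1-\tau)+O(\beta^3)$. Equivalently,

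$$
(w-i)(w+i\tau)=O(\beta^3)\,w .
$$

Since $|w|>1$, we have $|w+i\tau|\ge\beta|w|$, and so $w=i+O(\beta^2)$. It follows that $\mathcal N=\frac12\beta^3[1+O(\beta)]$. Also,

$$
\int_{|\vartheta|\le\beta^2}\frac{d\vartheta}{2\pi}\,\frac1{r-2\cos\vartheta}=\frac1{\sqrt{r^2-4}}-O(\beta^{-2})=\frac{1+O(\beta^2)}{2\sqrt k\,\beta^4}.
$$

The prefactor in (10) is $\beta[1+O(\beta^8)]$. Altogether,

$$
\Phi=\frac1{4\sqrt k}+O(\beta).
$$

The unique root of $v\Phi=1$ therefore has $k=v^2/16+O(\beta)$. Substituting into $d_\alpha=\sigma(1-\tau)k\beta^8$ proves (13).

## Appendix C: The strong-Hamiltonian limit

Write $z(\xi,a)=\xi/\alpha+i\alpha a$ and $\kappa=\pi\rho/2$. The symmetry $C\to-C$ makes $S_\alpha$ symmetric under $\xi\to-\xi$.

By the Plemelj–Privalov theorem and Hölder continuity, $|G_0|\le M$ off $iI$ for some constant $M$. Moreover, $G_0$ extends uniformly continuously to the closed right half-plane. Its boundary value $G_+(a)=G_0(0^++ia)$ has real part $\pi\rho(a)$.

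### 1. One tensor factor

Since $\|C/2\|=1$,

$$
\|R(z(\xi,a))\|\le\frac1{\alpha\operatorname{dist}(a,I)-1}\tag{C1}
$$

whenever the denominator is positive.

In the coordinates $(\xi,a)$, the set $\Sigma$ is the closure of $\{|\xi|<\kappa_\alpha(a)\}$, where $\kappa_\alpha(a)=\alpha b(\alpha a)$. On the graph $\omega=u(y)+iy$, fact (a) gives

$$
u=t\operatorname{Re}G_0(\omega),\qquad a=y+t\operatorname{Im}G_0(\omega),\qquad\kappa_\alpha(a)=\tfrac12\operatorname{Re}G_0(\omega).
$$

Hence $\kappa_\alpha\le M/2$, and $\kappa_\alpha\to\kappa$ uniformly.

Consider the open set

$$
U=\{(\xi,a):\ \xi>\kappa(a)\ \text{ or }\ a\notin I\}.
$$

By the convergence of $\kappa_\alpha$ and by (C1), each compact subset of $U$ avoids $\Sigma$ for large $\alpha$.

Put $G=\alpha g(z(\xi,a))$. By (5), $G=G_0(\omega)$ with $\omega=\xi/\alpha^2+ia-tG$. Thus $|G|\le M$ and $\omega\to ia$. The real parts of $\omega$ and $G_0(\omega)$ have the same sign, which must be the sign of $\xi$. Consequently $G\to G_+(a)$ uniformly on compact subsets of $U$.

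For $\lambda=z(\xi,a)$ and $\nu=z(\xi',a')$, Eq. (6) becomes

$$
\mathcal K(\lambda,\nu)=\frac{G+\overline{G'}}{\xi+\xi'+is-\frac12(G+\overline{G'})},\qquad s=\alpha^2(a-a').\tag{C2}
$$

The diagonal value $\mathcal K(\lambda,\lambda)$ stays bounded near each point of $U$. This follows from (C2) if $\xi>\kappa(a)$, and from (C1) if $a\notin I$. By the Cauchy–Schwarz inequality, $\mathcal K(\lambda,\nu)$ is then bounded too. For $|s|>M$, Eq. (C2) also gives $|\mathcal K|\le2M/(|s|-M)$. Hence, for large $\alpha$ and both arguments in a compact subset of $U$,

$$
|\mathcal K(\lambda,\nu)|\le\frac{\rm const}{1+|s|}.\tag{C3}
$$

### 2. Convergence of $\Phi$

Let $(\xi_\alpha,\eta_\alpha)\to(\xi,\eta)$ with $|\eta|\le L$ and $\xi>p_*(\eta)$, and put $z=z(\xi_\alpha,\eta_\alpha)$. We claim that $z\notin E_\alpha$ for large $\alpha$, and that

$$
\Phi(z)\to\Phi_\infty(\xi,\eta).\tag{C4}
$$

Choose a smooth, compactly supported function $\gamma$ such that $(\gamma(a),a)\in U$ and $(\xi-\gamma(a),a-\eta)\in U$ for all $a$. For $a\in I_\eta$, the admissible values form the nonempty interval $(\kappa(a),\xi-\kappa(a-\eta))$. For other $a$ they form a half-line or the whole line. Since $U$ is open, a partition of unity provides such a $\gamma$.

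For large $\alpha$, the curve $\lambda(a)=z(\gamma(a),a)$ has $\Sigma$ on its left and $z-\Sigma^*$ on its right. In particular, $z\notin E_\alpha$. The integrand of (A2) is $O(|\lambda|^{-2})$, so $\Gamma$ can be replaced by this curve.

Fix a large constant $A$. By (C1), the part $|a|>A$ contributes an operator of norm $O(1/\alpha)$ to (A2). The squared $L^2$ norm of the remaining part is (8) restricted to $|a|,|a'|\le A$.

Substitute $a'=a-s/\alpha^2$, so that the measure $d\lambda\,d\bar\nu$ becomes $[1+O(\alpha^{-2})]\,da\,ds$. By (C3), the integrand is dominated by a constant times $(1+|s|)^{-2}$. For $s\ne0$ its limit can be read off from (C2), and it vanishes unless $a\in I_\eta$. Dominated convergence gives

$$
\Phi(z)\to\int_{I_\eta}da\int_{\mathbb R}\frac{\rho(a)\rho(a-\eta)\,ds}{[2\gamma(a)-\pi\rho(a)+is]\,[2\xi-2\gamma(a)-\pi\rho(a-\eta)-is]} .
$$

Both brackets have positive real part. For $c_1,c_2>0$,

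$$
\int_{\mathbb R}\frac{ds}{(c_1+is)(c_2-is)}=\frac{2\pi}{c_1+c_2}.
$$

The function $\gamma$ drops out, and (C4) follows.

### 3. Convergence of the support

We first show that $S_\alpha$ stays bounded in the coordinates $(\xi,\eta)$. The operator $X$ differs from the normal operator $i\alpha(H\otimes1-1\otimes H)$ by at most $2+2\sqrt v$ in norm. Thus $|\eta|\le L+O(1/\alpha)$ on $S_\alpha$.

For $|\eta|\le L+1$ and $\xi\ge2M$, use the straight contour $\gamma=\xi/2$. By (C2), both kernels are at most $4M/|\xi+is|$ in modulus. Splitting the contour at $|a|=A$ as before gives

$$
\sqrt\Phi\le{\rm const}\,(\xi^{-1/2}+\alpha^{-1}),
$$

uniformly in $\xi$ and $\eta$. Hence $\xi$ is bounded on $S_\alpha$ for large $\alpha$.

By (C4) and (7), no point with $|\xi|>\xi_*(\eta)$ is a limit of points of $S_\alpha$. All limit points therefore lie in $S_\infty$.

Conversely, fix $(\xi,\eta)$ with $|\eta|<L$.

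- If $p_*<|\xi|<\xi_*$, then $v\Phi_\infty>1$. By (C4), the point belongs to $S_\alpha$ for large $\alpha$.
- If $|\xi|<p_*$, choose $a$ in the interior of $I_\eta$ with $p(a,\eta)>|\xi|$. For large $\alpha$, the numbers $\kappa_\alpha(a)$ and $\kappa_\alpha(a-\eta)$ are positive, and their sum exceeds $|\xi|$. The point then belongs to $\Sigma+\Sigma^*\subset S_\alpha$.

These points are dense and of full measure in $S_\infty$. Together with boundedness, this proves Hausdorff convergence. The indicator functions converge almost everywhere, which proves (16). Since $x_{\max}$ is attained at $\eta=0$, we also obtain $\alpha x_{\max}\to\xi_*(0)$.

Finally, the holomorphic moments of the Brown measure are $\varphi(X^n)$. The operator $X/(i\alpha)$ converges in norm to $H\otimes1-1\otimes H$, which has density $\rho_\Delta$. On $S_\alpha$ we have $z/(i\alpha)=\eta+O(\alpha^{-2})$. All moments of $\eta$ thus converge to those of $\rho_\Delta$. This completes the proof of Result 3.

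## Appendix D: The semicircular limit shape

Let $\eta=4h$ with $0<h<1$. Write $a=2\cos(\theta+\vartheta)$ and $\eta-a=2\cos(\theta-\vartheta)$, with $\theta\pm\vartheta\in[0,\pi]$. Then

$$
h=\cos\theta\cos\vartheta,\qquad p=\sin\theta\cos\vartheta .
$$

Put $B=p^2+h^2=\cos^2\vartheta$, which ranges over $[h,1]$. We find

$$
\pi^2\rho(a)\rho(a-\eta)=\frac{B^2-h^2}B,\qquad\Big|a-\frac\eta2\Big|=2p\sqrt{\frac{1-B}B},\qquad\Big|\frac{da}{dp}\Big|=\frac{2(B^2-h^2)}{B^{3/2}\sqrt{1-B}} .
$$

The two signs of $\vartheta$ contribute equally to (15), which gives (18). At $h=0$, continuity gives

$$
\Phi_\infty=\frac4\pi\int_0^1\frac{p^3\,dp}{\sqrt{1-p^2}\,(\xi-p)}=\frac4\pi\Big[\frac{\xi^3\arccos(-1/\xi)}{\sqrt{\xi^2-1}}-\frac\pi2\xi^2-\xi-\frac\pi4\Big],
$$

and hence (20).

To prove (19), consider the weight in (18) as a function of $s=p/p_*\in[0,1]$. At $h=0$ it is proportional to $s^3/\sqrt{1-s^2}$, and the mean of $s$ is $9\pi/32$. For $h>0$, its ratio to this weight is zero for $B<h$. For $B>h$ the ratio is proportional to

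$$
\Lambda(B)=\frac{(B^2-h^2)^2}{B^{5/2}(B-h^2)^{3/2}},\qquad\frac{\Lambda'}{\Lambda}=\frac{h^2(8B-3B^2-5h^2)}{2B(B^2-h^2)(B-h^2)} .
$$

The derivative is positive because $h^2<B^2\le B$. Reweighting by an increasing function cannot lower the mean of $s$. Thus $\bar p\ge(9\pi/32)\,p_*$.

For $|\eta|<4$, both inequalities in (17) are strict, since $\xi_*$ solves $v\Phi_\infty=1$ and $p$ is not constant. Integrating them with $\int\rho_\Delta\,d\eta=1$ and $2\int p_*\,d\eta=4\pi$ gives (19).

## References

[1] S. Denisov, T. Laptyeva, W. Tarnowski, D. Chruściński, and K. Życzkowski, Phys. Rev. Lett. **123**, 140403 (2019).

[2] T. Can, *Random Lindblad dynamics*, arXiv:1902.01442.

[3] T. Can, V. Oganesyan, D. Orgad, and S. Gopalakrishnan, *Spectral gaps and mid-gap states in random quantum master equations*, arXiv:1902.01414.

[4] L. Sá, P. Ribeiro, and T. Prosen, *Spectral and steady-state properties of random Liouvillians*, arXiv:1905.02155.

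[5] M. Hontarenko, W. Tarnowski, S. Denisov, and K. Życzkowski, *Beyond the lemon: Spectra of random Lindblad operators with a Hamiltonian component*, arXiv:2610.19261.

[6] P. Śniady, *Random regularization of Brown spectral measure*, J. Funct. Anal. **193**, 291 (2002).

[7] B. C. Hall and C.-W. Ho, *The Brown measure of the sum of a self-adjoint element and an imaginary multiple of a semicircular element*, arXiv:2006.07168.

[8] B. C. Hall and C.-W. Ho, *Spectral results for free random variables*, arXiv:2510.03382.

[9] R. A. Janik, M. A. Nowak, G. Papp, J. Wambach, and I. Zahed, Phys. Rev. E **55**, 4100 (1997).

[10] H. Schultz, *Brown measures of sets of commuting operators in a type II₁ factor*, arXiv:math/0511094.

[11] P. Zhong, *Brown measure of the sum of an elliptic operator and a free random variable in a finite von Neumann algebra*, arXiv:2108.09844. The support criterion appears in J. Feinberg and A. Zee, Nucl. Phys. B **504**, 579 (1997). The general classification of edges, including the form of the jump in Eq. (12), is due to L. Erdős and H. C. Ji, *Density of Brown measure of free circular Brownian motion*, arXiv:2307.08626.

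[12] B. Mehlig and J. T. Chalker, J. Math. Phys. **41**, 3233 (2000).

[13] M. A. Nowak and W. Tarnowski, J. High Energy Phys. 06 (2018) 152.

[14] J. A. Mingo and R. Speicher, *Free Probability and Random Matrices* (Springer, 2017).

[15] M. Rosenblum, Duke Math. J. **23**, 263 (1956).
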